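# The stochastic log-Laplace equation with rough coefficients and the Wong–Zakai threshold 1/3

Claude

*Autonomous unpublished manuscript*

We show that the log-Laplace equation of a one-dimensional superprocess over a stochastic flow is well posed for bounded measurable coefficients. We then determine how much regularity its Wong–Zakai approximation needs. The approximation converges when the noise coefficient is Hölder continuous of order greater than $1/3$, and more generally under an endpoint Besov condition. At order $1/3$, it converges to the solution if and only if a cubic flux vanishes weakly. For a suitable $1/3$-Hölder coefficient, every additional drift bounded by one arises along some subsequence.

## 1. Introduction and main results

### 1.1. Introduction

Consider particles on $\mathbb R$ which undergo critical binary branching and otherwise follow
$$d\eta_r=b(\eta_r)\,dr+c(\eta_r)\,dW_r+e(\eta_r)\,dB_r.\tag{1.1}$$
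The Brownian motion $W$ is shared by the population, and each particle has its own $B$. Put $a=(c^2+e^2)/2$. Skoulakis and Adler [14] described the high-density limit $X$ by a martingale problem (MP). In the form which retains $W$ (cf. [10]), it requires that, for $\phi\in C_b^2$,
$$\langle X_t,\phi\rangle-\langle\mu,\phi\rangle-\int_0^t\langle X_r,a\phi''+b\phi'\rangle\,dr-\int_0^t\langle X_r,c\phi'\rangle\,dW_r$$
be a continuous martingale, orthogonal to $W$, with quadratic variation $2\int_0^t\langle X_r,\phi^2\rangle\,dr$. We have chosen the branching rate to match the term $y^2$ below.

They conjectured that the Laplace transform of $X_t$ given $W$ is governed by the backward log-Laplace equation (LLE)
$$y_s=f+\int_s^t(ay_r''+by_r'-y_r^2)\,dr+\int_s^tcy_r'\,\hat dW_r,\qquad0\le s\le t,\tag{1.2}$$
and that this equation is the limit of its Wong–Zakai approximations. Xiong [15] proved the conjecture when $b,e$ have two bounded derivatives, $c$ has three, and $\inf e>0$. The same hypotheses are used in [10].

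General Wong–Zakai theorems for SPDEs with gradient noise [4–6] also require several derivatives of the noise coefficient. The theorem of [11] for SDEs with singular drift requires two. We know of no published result for (1.2) in which the Itô–Stratonovich correction $cc'/2$ is only a distribution.

We prove that the equation itself needs no smoothness, whereas its approximation has the sharp threshold $1/3$. To see where this exponent comes from, note that in a step of duration $\varepsilon$ a particle travels a distance $\delta=\sqrt\varepsilon$. Over this distance, $c\in C^\alpha$ oscillates by $\delta^\alpha$. The resulting spurious drift can be expanded in the oscillation. The Itô–Stratonovich correction cancels the linear term, and a reflection symmetry cancels the quadratic term. The cubic term, of size $\delta^{3\alpha-1}$, survives.

### 1.2. Main results

We assume throughout the following condition.

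**MEASURABILITY CONDITION (MC).** The functions $b$, $c\ge0$ and $e$ are bounded and Borel, $\inf e>0$, and $f\ge0$ is continuous with compact support.

Let $\mathcal F_{s,t}$ be generated by the increments of $W$ on $[s,t]$, and let $\mathbb E^W$ denote conditional expectation given $W$. Write $\langle x\rangle=(1+x^2)^{1/2}$.

**DEFINITION 1.1.** A solution to (1.2) is a nonnegative $(\mathcal F_{s,t})$-adapted process $y\in L^2(\Omega\times[0,t];H^1)$, continuous in $L^2(\mathbb R)$, such that for $\phi\in H^1$,
$$\langle y_s-f,\phi/a\rangle=\int_s^t\big(\langle by_r'-y_r^2,\phi/a\rangle-\langle y_r',\phi'\rangle\big)dr+\int_s^t\langle cy_r',\phi/a\rangle\,\hat dW_r.$$

The solution constructed in [15] satisfies this definition, by Lemmas 2.2 and 2.5 there.

**THEOREM 1.2.** *The LLE has a unique solution. It is bounded by $\|f\|_\infty$, and $x\mapsto y_s(x)$ has a version which is continuous in $L^2(\Omega)$.*

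We always use this version. For the approximation we must give a meaning to $cc'$. Write
$$\Delta_ug=g(\cdot+u)-g,\qquad[g]=\sup_z\int_z^{z+1}|g(x)|\,dx.$$

**YOUNG CONDITION (YC).** There is a Borel function $\Phi$ with $|\Phi(x)-\Phi(y)|\le K(1+|x-y|)$ such that, as $u,v\to0$,
$$\Big[\Delta_u\Phi-\frac{\Delta_u(c^2)}{2e^2}\Big]=o(|u|),\qquad[\Delta_uc\,\Delta_ve]=o(|u|+|v|).$$

Thus $\Phi$ is a primitive of $cc'/e^2$. If $e$ is constant, (YC) holds for every $c$, with $\Phi=c^2/(2e^2)$. If $c\in C^\alpha$ and $e\in C^\beta$ with $\alpha+\beta>1$, it holds with $\Phi$ a Young integral.

Let $W^\varepsilon$ be the linear interpolation of $W$ on the grid $\varepsilon\mathbb Z$. Given $W$, let $\eta^\varepsilon$ be the diffusion with generator
$$\tfrac12e^2\exp(\Phi)\,\partial_x\exp(-\Phi)\,\partial_x+(b+c\dot W^\varepsilon_r)\,\partial_x,\tag{1.3}$$
and let $U^\varepsilon_{s,r}$ be its transition operators. The first term is the usual interpretation of $\frac12e^2\partial_x^2-\frac12cc'\partial_x$ (cf. [3]). The Wong–Zakai approximation is the bounded nonnegative solution of
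$$y_s^\varepsilon=U^\varepsilon_{s,t}f-\int_s^tU^\varepsilon_{s,r}(y_r^\varepsilon)^2\,dr.\tag{1.4}$$
For smooth coefficients this is equation (1.7) of [15] with time reversed. Reversal may shift the grid, which does not affect our proofs.

**THEOREM 1.3.** *Suppose that* (YC) *holds and that*
$$\big[\,|\Delta_uc|^3\big]=o(|u|)\qquad\text{as }u\to0.\tag{1.5}$$
*Then, for every $s\le t$, as $\varepsilon\to0$,*
$$\sup_x\,\langle x\rangle^2\,\mathbb E|y_s^\varepsilon(x)-y_s(x)|^2\to0.\tag{1.6}$$
*In particular, $\mathbb E\int|y_s^\varepsilon-y_s|^2dx\to0$.*

Condition (1.5) holds for $c\in C^\alpha$ with $\alpha>1/3$, and for the little Hölder class of order $1/3$. It also holds for bounded $c\in H^{1/2}$, which may be discontinuous. The next theorem shows that $o$ cannot be replaced by $O$. Denote by $y^\pi$ the solution of the LLE with drift $b+\pi$.

**THEOREM 1.4.** *Let $e\equiv1$. There are bounded cubic forms $T_{c_0}$ on $L^3(\langle y\rangle^{-4}dy)$, continuous in $c_0\in\mathbb R$, with the following properties.*

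(i) *For $c\in C^{1/3}$, the fluxes*
$$\Pi_\varepsilon(x)=\varepsilon^{-1/2}\,T_{c(x)}\big(c(x+\sqrt\varepsilon\,\cdot)-c(x)\big)$$
*are uniformly bounded. Let $\pi\in L^\infty$. Along a sequence $\varepsilon\to0$, we have $y^\varepsilon\to y^\pi$ in the sense of* (1.6), *for all $f$ and $s$, if and only if $\Pi_\varepsilon\to\pi$ weak-star in $L^\infty$.*

(ii) *There is a positive $c\in C^{1/3}$ such that every $\pi$ with $\|\pi\|_\infty\le1$ occurs along some sequence. In particular,* (1.6) *fails for this $c$.*

Finally, we return to the superprocess. Given $W$, let $X^\varepsilon$ be the superprocess with motion (1.3) and initial state $\mu$. Its conditional Laplace transform is $\exp(-\langle\mu,y_0^\varepsilon\rangle)$.

**THEOREM 1.5.** *For every finite measure $\mu$, the MP has a solution such that, for all $t$ and $f$,*
$$\mathbb E^W\exp(-\langle X_t,f\rangle)=\exp(-\langle\mu,y_0\rangle).\tag{1.7}$$
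*Under the assumptions of Theorem 1.3, $\mathbb E^W\exp(-\langle X_t^\varepsilon,f\rangle)$ converges to this quantity in $L^2(\Omega)$.*

We do not discuss uniqueness for the MP or convergence of $X^\varepsilon$ in path space. Nor do we extend the weighted particle system of [15], whose coefficients involve $a''$ and $c'$.

Condition (1.5) and the flux are analogues of the critical condition [1] and the defect distribution [2] in Onsager's problem for the Euler equations. The additional drift is a ratchet effect (cf. [13]). Our use of correctors follows the perturbed test function method of [12].

The letter $K$ denotes constants which may change from line to line.

## 2. Stochastic log-Laplace equation

This section contains the proof of Theorem 1.2 and a criterion for (1.6). Here $\|\cdot\|$ is the norm of $L^2(d\mathbb P\,dx/a)$.

### 2.1. The linear equation

In the triple $H^1\subset L^2(dx/a)\subset(H^1)^*$, the linear part of (1.2) is coercive, because
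$$-2\int(v')^2dx+\int\frac{c^2}{a}(v')^2dx=-\int\frac{e^2}{a}(v')^2dx.\tag{2.1}$$
By [8], a coercive linear equation with an additional Lipschitz term has a unique variational solution, and Itô's formula holds for its squared norm. In particular, a solution $z$ of the linear equation with source $g$ satisfies
$$\|z_s\|\le\exp(K(r-s))\Big(\|z_r\|+\int_s^r\|g_u\|\,du\Big).\tag{2.2}$$
Let $U_{s,r}$ be the solution operator of the equation without source. The next lemma identifies it with a statistical solution in the sense of Le Jan and Raimond [9].

We shall use Krylov's theorem [7]: *in dimensions one and two, a martingale problem with bounded Borel time-independent coefficients and uniformly elliptic diffusion matrix is well posed.*

**LEMMA 2.1.** *Let $g\in C_c$, and let $\eta$ be a weak solution of* (1.1) *with $\eta_s=x$. As a functional of $W$, $\mathbb E^Wg(\eta_r)$ does not depend on the choice of $\eta$. It equals $U_{s,r}g(x)$ for almost every $x$.*

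PROOF. For a step function $\lambda$, put $\mathcal E=\exp(\int\lambda\,dW-\frac12\int\lambda^2)$. By Girsanov's theorem and one-dimensional uniqueness, $\mathbb E[\mathcal Eg(\eta_r)]$ is obtained by applying to $g$ the evolution generated by $a\partial_x^2+(b+\lambda c)\partial_x$. By Itô's product rule, $\mathbb E[\mathcal EU_{s,r}g]$ is the variational solution of the same deterministic equation. Countably many of the variables $\mathcal E$ span a dense subspace of $L^2(\sigma(W))$. □

By independence and density, $U_{s,r}$ therefore preserves the bounds $0\le g\le N$ for square integrable $\mathcal F_{r,t}$-measurable $g$.

### 2.2. Existence and uniqueness

Put $N=\|f\|_\infty$ and $\psi(u)=((u\vee0)\wedge N)^2$. Let $y$ solve (1.2) with $\psi(y)$ in place of $y^2$. For $\tau=(t-s)/n$ and $r_j=s+j\tau$, define
$$v_n=f,\qquad v_j=U_{r_j,r_{j+1}}\big(v_{j+1}-\tau\psi(v_{j+1})\big).\tag{2.3}$$
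For $r=r_{j+1}$, the process $u\mapsto U_{u,r}(y_r-(r-u)\psi(y_r))$ solves the linear equation with source $-U_{u,r}\psi(y_r)$. By (2.2), $y$ satisfies one step of (2.3) up to an error of at most
$$K\int_{r_j}^r\|\psi(y_u)-U_{u,r}\psi(y_r)\|\,du.$$
This is $o(\tau)$ uniformly in $j$, since $\psi(y_r)$ is norm continuous in $r$ and $U$ is stationary and strongly continuous.

Each step has Lipschitz constant $1+K\tau$, so $\|v_0-y_s\|\to0$. For $N\tau\le1$ we have $0\le v_j\le N$. Hence $0\le y\le N$, and $y$ solves the LLE.

For two nonnegative solutions, $(y-\tilde y)(y^2-\tilde y^2)\ge0$. Uniqueness follows from Itô's formula for the squared norm, (2.1), localization and Gronwall's inequality.

### 2.3. Stability

Let $\varepsilon\to0$ along a sequence. Consider any processes $\eta^\varepsilon$ which, given $W$, are continuous and Markov, with transition operators $U^\varepsilon$. Call them *admissible* if the following conditions hold.

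(A1) $U^\varepsilon_{s,r}$ depends only on the increments of $W$ in the smallest interval with grid endpoints containing $[s,r]$.

(A2) If $\eta_s^\varepsilon=x$, then $\mathbb E|\eta_r^\varepsilon-x|^4\le K$, uniformly in $x$, $s\le r\le t$ and small $\varepsilon$.

(A3) If the starting time and point converge to $(s,x)$, then $\eta^\varepsilon$ can be realized with a Brownian motion $B$, independent of $W$, so that the triples $(\eta^\varepsilon,B,W)$ are tight and all their limit points solve (1.1) with $\eta_s=x$. Moreover, the increments of $(B,W)$ after each grid time are independent of the past of the triple.

**LEMMA 2.2.** *For an admissible family, the solutions of* (1.4) *satisfy* (1.6), *for a version of $y_s$ which is continuous in $L^2(\Omega)$.*

PROOF. Put $|g|_*^2=\sup_x\langle x\rangle^2\mathbb E|g(x)|^2$.

*Step 1.* Let $g\in C_c$ and $(s_\varepsilon,r_\varepsilon,x_\varepsilon)\to(s,r,x)$. By (A3) and Lemma 2.1, $U^\varepsilon_{s_\varepsilon,r_\varepsilon}g(x_\varepsilon)$ converges weakly in $L^2(\Omega)$ to $\mathbb E^Wg(\eta_r)$.

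Take two copies of $(\eta^\varepsilon,B)$ which are independent given $W$. Every limit point of the pair of particles solves the planar martingale problem with drift $(b(x_1),b(x_2))$ and diffusion matrix
$$\big(c(x_i)c(x_j)+e(x_i)^21_{i=j}\big)_{i,j}.$$
Two conditionally independent copies of $\eta$ solve the same problem. By Krylov's theorem, the second moments of $U^\varepsilon_{s_\varepsilon,r_\varepsilon}g(x_\varepsilon)$ converge to that of the weak limit. The convergence is therefore strong.

Since $x_\varepsilon\to x$ was arbitrary, the convergence is locally uniform and the limit is continuous. Together with (A2), this gives $|U^\varepsilon_{s_\varepsilon,r_\varepsilon}g-U_{s,r}g|_*\to0$.

*Step 2.* Define $v^\varepsilon_j$ by (2.3), using $U^\varepsilon$ and rounding the interior times down to the grid. If a field $g$ is independent of $U^\varepsilon_{p,q}$, then Jensen's inequality and (A2) give $|U^\varepsilon_{p,q}g|_*\le K|g|_*$.

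Step 1 thus extends to the $|\cdot|_*$-closure of the finite sums $\sum Z_ig_i$, where $g_i\in C_c$ and $Z_i\in L^2(\mathcal F_{r,t})$, provided $r_\varepsilon\le r$ is a grid time. This closure consists of the $\mathcal F_{r,t}$-measurable, $L^2(\Omega)$-continuous fields with $\langle x\rangle^2\mathbb E|g(x)|^2\to0$ at infinity. It is preserved by $\psi$. Induction gives $|v_0^\varepsilon-v_0|_*\to0$ for fixed $n$.

*Step 3.* Since $y_u^\varepsilon\le U^\varepsilon_{u,r}y_r^\varepsilon$ for $u\le r$, Jensen's inequality shows that the integrand in (1.4) is nondecreasing in $r$. The integral therefore differs from its right-endpoint sum with weights $\tau$ by at most $K(\tau+n\varepsilon)$. The discrete Gronwall inequality yields
$$\|y_s^\varepsilon-v_0^\varepsilon\|_\infty\le K(\tau+n\varepsilon).$$
Both functions lie between $0$ and $U^\varepsilon_{s,t}f$. By (A2),
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}|y_s^\varepsilon-v_0^\varepsilon|_*=0.$$
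Hence $y_s^\varepsilon$ and $v_0$ have a common $|\cdot|_*$-limit, as $\varepsilon\to0$ and $n\to\infty$ respectively. By Section 2.2, this limit is a version of $y_s$. □

Solutions of (1.1) with mollified coefficients form an admissible family. Indeed, (A1), (A2) and tightness are immediate. Tanaka's formula gives the uniform bound
$$\mathbb E\int_s^t|g(\eta_r^\varepsilon)|\,dr\le K\int|g|\,dx.\tag{2.4}$$
It allows us to replace the coefficients by fixed continuous ones, at arbitrarily small cost, when passing to the limit. Lemma 2.2 now completes the proof of Theorem 1.2.

## 3. Wong–Zakai approximation

To prove Theorem 1.3, we show that the diffusions (1.3) are admissible.

Fix an even, smooth, compactly supported probability density, and let $\bar g$ denote its convolution with $g$. Write $\Phi=\Phi^0+\Phi^1$ with $\Phi^0$ bounded and $\Phi^1$ Lipschitz; for instance, $\Phi^1=\bar\Phi$. With $S'=\exp\Phi^0$, the diffusion (1.3) is the weak solution of
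$$dS(\eta^\varepsilon_r)=(S'e)(\eta^\varepsilon_r)\,dB_r+\Big(S'\big(b-\tfrac12e^2(\Phi^1)'+c\dot W_r^\varepsilon\big)\Big)(\eta^\varepsilon_r)\,dr.\tag{3.1}$$
By Itô's formula, the pair $(\eta^\varepsilon,B)$ does not depend on the decomposition of $\Phi$.

### 3.1. Estimates for one step

In Sections 3.1 and 3.2 we take $\varepsilon=1$ and $b=0$. We use only the bounds on $c$, $e$, $1/e$ and on the increments of $\Phi$. Constants $\kappa=(c_0,e_0)$ range over a fixed compact rectangle in $\mathbb R\times(0,\infty)$ whose interior contains the values of $(c,e)$.

Let $\xi=W_1$, let $\zeta$ be the particle started at $x$, and put
$$Pg(x)=\mathbb Eg(\zeta_1),\qquad\|g\|_x=\int|g(x+y)|\langle y\rangle^{-4}dy.$$

**LEMMA 3.1.** *For all $m\ge1$ and all constants $c_0,e_0,\Phi_0$:*

(i) $\mathbb E^W\sup_{u\le1}|\zeta_u-x|^m\le K_m\langle\xi\rangle^m$;

(ii) $\mathbb E^W\int_0^1|g(\zeta_u)|\,du\le K\langle\xi\rangle^5\|g\|_x$;

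(iii) $\mathbb P(|\zeta_1-x|\ge1/K)\ge1/K$;

(iv) $\mathbb E|\zeta_1-x-e_0B_1-c_0\xi|^2\le K(\|c-c_0\|_x+\|e-e_0\|_x+\|\Phi-\Phi_0\|_x)$.

PROOF. Use (3.1) with $\Phi^1=\bar\Phi$. The map $S$ is bi-Lipschitz, and $S(\zeta)$ has a bounded nondegenerate diffusion coefficient and drift at most $K\langle\xi\rangle$. This gives (i).

By Tanaka's formula, the conditional mean local time of $S(\zeta)$ at $S(y)$ is at most $K\langle\xi\rangle$ times the conditional probability of reaching $y$. By (i), this is at most $K\langle\xi\rangle^5\langle y-x\rangle^{-4}$, which proves (ii).

For (iii), restrict to $|\xi|\le1$, remove the drift by Girsanov's theorem and use the Paley–Zygmund inequality.

Finally, $\|S'-1\|_x+\|\bar\Phi'\|_x\le K\|\Phi-\Phi_0\|_x$ and
$$|S(y)-S(x)-(y-x)|^2\le K\langle y-x\rangle^5\|S'-1\|_x.$$
So (iv) follows from (3.1), (i) and (ii). □

Next we differentiate $P$ with respect to the coefficients. The generator has the form
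$$\mathcal Lu=\rho^{-1}\big(w'+(\xi\gamma+\beta)w\big),\qquad w=u'/\sigma,$$
where $\sigma=\exp\Phi^0$, $\rho=2/(e^2\sigma)$, $\gamma=2c/e^2$ and $\beta=-(\Phi^1)'$. Regard $P=\mathbb E\exp\mathcal L$ as a function of $\theta=(\sigma,\rho,\gamma,\beta)$, on the convex set where $|\theta|\le K$ and $\sigma,\rho\ge1/K$.

Until the end of Section 3.2, a function is called $O(A)$ if it is bounded by $KA\langle x\rangle^l$ for some constants $K,l$.

**LEMMA 3.2.** *Let $m\ge2$ and $|g|\le\langle\cdot\rangle^m$. Then $Pg(x)$ is smooth in $\theta\in L^\infty$, and for every $n\ge0$,*
$$D^nP[h_1,\dots,h_n]\,g=O\Big(\prod_{i=1}^n\int|h_i(y)|\langle y\rangle^{-m}dy\Big).$$

PROOF. Fix $\xi$ and let $N=\lceil\langle\xi\rangle^2\rceil$. For $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge K_1N$, consider
$$u'=\sigma w+F_1,\qquad w'=\lambda\rho u-(\xi\gamma+\beta)w+F_2.\tag{3.2}$$
Put $\phi=\langle\cdot\rangle^{-l}$, $Y=(|\lambda|^{1/2}u,w)$ and $G=(|\lambda|^{1/2}F_1,F_2)$.

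Integrate $(\phi^2u^*w)'$ over $\mathbb R$, where $u^*$ is the complex conjugate. The principal term $\int\phi^2(\sigma|w|^2+\lambda\rho|u|^2)$ has modulus at least $K^{-1}\int\phi^2|Y|^2$. The terms containing $u^*w$ are at most $K\langle\xi\rangle|\lambda|^{-1/2}\int\phi^2|Y|^2$, and are absorbed when $K_1$ is large. The Lax–Milgram lemma therefore gives a unique solution in $L^2(\phi^2dx)$, and
$$|\lambda|^{1/2}\int\phi^2|Y|^2\le K\int\phi^2|Y||G|.$$
Since $|Y'|\le K|\lambda|^{1/2}|Y|+|G|$, integrating $(\phi^2|Y|^2)'$ gives
$$\sup\phi|Y|\le K\int\phi|G|.\tag{3.3}$$

The resolvent $(\lambda-\mathcal L)^{-1}g$ corresponds to $F=(0,-\rho g)$. The system is affine in $\theta$, so its solution is smooth in $\theta$, by a Neumann series. Each derivative solves (3.2) with sources bounded by $K|\lambda||h_i|$ times a lower derivative or $g$. Applying (3.3) repeatedly, with increasing $l$, proves the asserted bound for the resolvent, up to a power of $|\lambda|$.

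Integrate against $\exp(\lambda/N)$ over the boundary of the above region. This proves the bound for $\exp(\mathcal L/N)$, up to a power of $N$.

Now differentiate $\exp\mathcal L=(\exp(\mathcal L/N))^N$. There are $N^n$ terms. Each has at most $n$ differentiated factors and at most $n+1$ blocks $\exp(u\mathcal L)$ with $u\le1$. As in Lemma 3.1(i), each block preserves polynomial bounds, up to a power of $\langle\xi\rangle$. The final bound is polynomial in $\xi$, so we may take expectations. □

### 3.2. The corrector

For constants $\kappa=(c_0,e_0)$ and $\Phi_0$, put
$$h=c-c_0,\qquad k=e-e_0,\qquad\Psi=\Phi-\Phi_0-\frac{c^2}{2e_0^2}.$$

**PROPOSITION 3.3.** *There is a function $\chi$, depending only on $c$ and $e$, such that the following statements hold for $R=(P-1)(\mathrm{id}+\chi)$ and all $x,\kappa,\Phi_0$.*

(i) $|\chi(y)-\chi(x)|\le K\|h\|_x$ *for $|y-x|\le1$.*

(ii) $|R(x)|\le K\big(\|h^3\|_x+\|hk\|_x+\|h\|_x\|k\|_x+\|\Psi\|_x\big)$.

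(iii) *If $e\equiv1$ and $\Phi=c^2/2$, then $|R(x)-T_{c_0}(h(x+\cdot))|\le K\|h^4\|_x$. Here $T_{c_0}$ is a bounded cubic form on $L^3(\langle y\rangle^{-4}dy)$, continuous in $c_0$.*

PROOF. The construction commutes with translations, up to an additive constant in $\chi$. It suffices to estimate at $x=0$, and we write $\|\cdot\|=\|\cdot\|_0$.

*Step 1: removing a derivative.* Let $p_v$ be the centered normal density of variance $v$, and let $a_0=(c_0^2+e_0^2)/2$. For constant coefficients, $P$ is $P_0=p_{2a_0}*{}$.

Let $J_\kappa$ be the even Schwartz function with Fourier transform $u^2/(\exp(a_0u^2)-1)$. Since $(P_0-1)G=\int_0^{a_0}p_{2v}*G''\,dv$, every bounded Lipschitz function $F$ satisfies
$$(P_0-1)\Big(F'-\int_0^\cdot J_\kappa*F\Big)=-F'.\tag{3.4}$$
For a family $F=(F_\kappa)$ of such functions, define
$$\chi[F](x)=F_\kappa'(x)\big|_{\kappa=(\bar c,\bar e)(x)}-\int_0^x(J_\kappa*F_\kappa)(y)\big|_{\kappa=(\bar c,\bar e)(y)}\,dy.$$

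*Step 2: the linear term.* In this step and the next, assume $k=\Psi=0$. Then $\theta(x)$ is a smooth function of $c(x)$. Lemma 3.2 and Hölder's inequality give, on functions of polynomial growth,
$$P=P_0+P_1+\dots+P_n+O(\|h^{n+1}\|),$$
where $P_j=O(\|h^j\|)$ is homogeneous of degree $j$ in $h$.

For smooth $h$, Duhamel's formula and Gaussian integration by parts give
$$P_1\mathrm{id}(x)=\int_0^1\mathbb E\big(\xi h-\tfrac12c_0h'\big)(x+e_0B_u+c_0u\xi)\,du=(q_\kappa*h)'(x),$$
where
$$q_\kappa=c_0\int_0^1(u-\tfrac12)\,p_{e_0^2u+c_0^2u^2}\,du.$$
The functions $q_\kappa$, $q_\kappa'$ and their $\kappa$-derivatives are bounded and rapidly decreasing. For $q_\kappa'$, use the majorant $K|x|u^{-3/2}\exp(-x^2/(Ku))$ for the integrand. The formula thus extends to bounded $h$.

Crucially, $\int q_\kappa=0$. Hence $F^1_\kappa=q_\kappa*c$ is unchanged when a constant is subtracted from $c$. Expanding in $\bar c-c_0=O(\|h\|)$ gives
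$$\chi[F^1]=\chi_1+\chi_2+O(\|h\|^3),$$
with $\chi_j=O(\|h\|^j)$ homogeneous of degree $j$. By (3.4), $P_1\mathrm{id}+(P_0-1)\chi_1=0$. Therefore
$$(P-1)(\mathrm{id}+\chi[F^1])=Q_\kappa(h)+O(\|h^3\|),\tag{3.5}$$
where $Q_\kappa(h)=P_2\mathrm{id}+P_1\chi_1+(P_0-1)\chi_2$.

*Step 3: the quadratic term.* By Lemma 3.2, $Q_\kappa(h)(0)$ is the sum of a linear form in $h^2$ and a bilinear form in $(h,h)$. Both are bounded on $L^1(\langle y\rangle^{-m}dy)$ for every $m\ge2$, and so are their $\kappa$-derivatives. Consequently,
$$Q_\kappa(h)(x)=\iint h(x+y)h(x+z)\,\mu_\kappa(dy,dz).$$
Here $\mu_\kappa$ is a symmetric signed measure, consisting of a density on the diagonal and a density on the plane. These densities and their $\kappa$-derivatives are bounded and rapidly decreasing.

The measure $\mu_\kappa$ has two further properties.

First, the left side of (3.5) does not depend on $c_0$. Apply (3.5) to $c=c_0+\lambda h$ with the two reference values $c_0$ and $c_0-\lambda$. Dividing by $\lambda^2$ and letting $\lambda\to0$ gives $Q_\kappa(h+1)=Q_\kappa(h)$. Thus $\mu_\kappa$ has zero marginals.

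Second, replacing $c$ by $c(-\cdot)$ conjugates $P$ by the reflection, because $\xi$ is symmetric. It also replaces $\mathrm{id}+\chi[F^1]$ by the negative of its reflection. Thus $\mu_\kappa$ is odd under $(y,z)\mapsto(-y,-z)$.

These properties imply
$$Q_\kappa(h)(x)=-\frac14\iint\Big\{(c(x+y)-c(x+z))^2-(c(x-z)-c(x-y))^2\Big\}\,\mu_\kappa(dy,dz).$$
The two squares are translates of each other by $y+z$. Hence $Q_\kappa(h)=(F_\kappa^2)'$, where
$$F^2_\kappa(x)=-\frac14\iint\int_0^{y+z}\big(c(x-z+u)-c(x-y+u)\big)^2du\,\mu_\kappa(dy,dz).$$
The functions $F_\kappa^2$, $(F^2_\kappa)'$ and their $\kappa$-derivatives involve only increments of $c$, and are bounded at $x$ by $K\|h^2\|_x$. By (3.4) and Lemma 3.2,
$$(P-1)\chi[F^2]=-Q_\kappa(h)+O(\|h\|\,\|h^2\|).$$

Define $\chi=\chi[F^1+F^2]$, for general $e$ as well. The bounds on $F^1$ and $F^2$ give (i), and we have proved (ii) when $k=\Psi=0$.

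For (iii), expand $P$ and $\chi$ one order further. Let $T_{c_0}(h)$ be the sum of the terms of degree three in $R(0)$. The same bounds and Hölder's inequality give its boundedness and continuity, and the remainder $K\|h^4\|$.

*Step 4: general $e$ and $\Phi$.* Use the decomposition $\Phi^1=\bar\Psi+\Phi_0$. Since $\|\Psi-\bar\Psi\|+\|\bar\Psi'\|\le K\|\Psi\|$, Lemma 3.2 allows us to set $\Psi=0$ at cost $O(\|\Psi\|)$.

Let $P^\circ,\chi^\circ,R^\circ$ be the objects obtained by also setting $k=0$. Then
$$R-R^\circ=(P-P^\circ)\mathrm{id}+(P-P^\circ)\chi^\circ+(P-1)(\chi-\chi^\circ).$$
We have $\chi^\circ=O(\|h\|)$ and $\chi-\chi^\circ=O(\|h\|\|k\|)$. So the last two terms are $O(\|h\|\|k\|)$.

For the first term, let $d(u,v)$ be $P\,\mathrm{id}(0)$ for the coefficients $c_0+uh$, $e_0+vk$ and $\Phi=(c_0+uh)^2/(2e_0^2)$. When $u=0$, the displacement is a stochastic integral plus $c_0\xi$, so $d(0,v)=0$. By Lemma 3.2,
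$$|d(1,1)-d(1,0)|\le\sup|\partial_u\partial_vd|\le K(\|hk\|+\|h\|\|k\|).$$
This proves (ii). □

### 3.3. Proof of Theorem 1.3

Let $\delta=\sqrt\varepsilon\le1$. From now on, $P,\chi,R$ refer to the coefficients $c(\delta\cdot)$, $e(\delta\cdot)$, $\Phi(\delta\cdot)$. The preceding estimates hold uniformly in $\delta$.

For $b=0$, the sequence $\zeta_n=\eta^\varepsilon_{n\varepsilon}/\delta$ is a Markov chain with transition operator $P$. Put
$$\Lambda=\mathrm{id}+\chi,\qquad I_j=[j,j+1),\qquad\omega=\sup_x\inf_{c_0}\|c(\delta\cdot)-c_0\|_x.$$
By Proposition 3.3(i),
$$|\chi(y)-\chi(x)|\le K\omega(1+|y-x|).\tag{3.6}$$

**LEMMA 3.4.** *Let $b=0$. Suppose that $\omega\to0$ and $R=\delta\Pi_\varepsilon(\delta\cdot)+\tilde R$, where the functions $\Pi_\varepsilon$ are uniformly bounded and*
$$\sup_z\sum_{|\delta j-z|\le1}\sup_{I_j}|\tilde R|\to0.\tag{3.7}$$
*Then* (A2) *holds. Put $A_r^\varepsilon=\varepsilon\sum_{s\le n\varepsilon<r}\Pi_\varepsilon(\eta^\varepsilon_{n\varepsilon})$. For convergent starting data, $(\eta^\varepsilon,A^\varepsilon,B,W)$ is tight, and every limit point satisfies*
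$$d\eta=dA+c(\eta)\,dW+e(\eta)\,dB.$$

PROOF. By Lemma 3.1(i), the largest displacement within a step tends to zero in every $L^p$. We may thus ignore incomplete steps and start at $(0,x)$.

Let $\nu$ be the first $n$ with $n\varepsilon\ge t$ or $|\eta^\varepsilon_{n\varepsilon}-x|\ge\ell$, and put
$$V=\max_j\mathbb E\,\#\{n<\nu:\zeta_n\in I_j\}<\infty.$$
The function $\langle\cdot\rangle$ is 1-Lipschitz and strictly convex. By Lemma 3.1(iii) and (3.6), for small $\varepsilon$,
$$(P-1)\langle\Lambda-\Lambda(j)\rangle\ge K^{-1}1_{I_j}-|R|.$$
Summing along the chain gives
$$V/K\le\mathbb E|\Lambda(\zeta_\nu)-\Lambda(\zeta_0)|+\mathbb E\sum_{n<\nu}|R(\zeta_n)|\le K_\ell/\delta+o(1)V.$$
Hence $V\le K_\ell/\delta$, and $\delta\,\mathbb E\sum_{n<\nu}|\tilde R(\zeta_n)|\to0$. With Lemma 3.1(ii) we also obtain
$$\begin{aligned}\mathbb E\int_0^{\nu\varepsilon}|g(\eta_r^\varepsilon)|\,dr&\le K\varepsilon\,\mathbb E\sum_{n<\nu}\|g(\delta\cdot)\|_{\zeta_n}\\&\le K_\ell\Big(\int_{|z-x|\le\ell+2}|g(z)|\,dz+\delta\|g\|_\infty\Big).\end{aligned}\tag{3.8}$$

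Let $M$ be the martingale part of $\delta\Lambda(\zeta_n)$. Its increments have fourth moments at most $K\varepsilon^2$, with $K$ independent of $\ell$. By (3.6), uniformly in $n\le\nu$,
$$\eta^\varepsilon_{n\varepsilon}=x+M_n+A^\varepsilon_{n\varepsilon}+o(1)\quad\text{in probability}.$$
Since $\ell$ is arbitrary, tightness follows.

These estimates are uniform in $x$. So there is $t_0>0$ such that, for small $\varepsilon$, the sequence $\eta^\varepsilon_{n\varepsilon}$ moves a unit distance within time $t_0$ with probability at most $1/2$. By the strong Markov property, the number of successive unit moves before time $t$ has a geometric tail. Together with the bound on the largest step, this proves (A2).

To identify $M$, approximate $c,e,\Phi$ in $L^1_{\rm loc}$ by Lipschitz functions $\tilde c,\tilde e,\tilde\Phi$. Choose them so that $g=|c-\tilde c|+|e-\tilde e|+|\Phi-\tilde\Phi|$ is uniformly bounded. By Lemma 3.1(iv) and (3.6), the martingale differences
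$$M_{n+1}-M_n-\tilde c(\eta^\varepsilon_{n\varepsilon})(W_{(n+1)\varepsilon}-W_{n\varepsilon})-\tilde e(\eta^\varepsilon_{n\varepsilon})(B_{(n+1)\varepsilon}-B_{n\varepsilon})$$
have conditional variances at most $K\varepsilon(\|g(\delta\cdot)\|_{\zeta_n}+o(1))$. The sum of these variances is controlled by (3.8).

As $\varepsilon\to0$, the Riemann sums converge jointly in law to $\int\tilde c(\eta)\,dW+\int\tilde e(\eta)\,dB$. The limit $\eta$ inherits the occupation bound (3.8). We may therefore let $g\to0$ in $L^1_{\rm loc}$, and then let $\ell\to\infty$. □

We check the hypotheses of the lemma with $\Pi_\varepsilon=0$. For $x,x'\in I_j$, the norms $\|\cdot\|_x$ and $\|\cdot\|_{x'}$ are comparable. In Proposition 3.3(ii), take $\kappa=(c,e)(\delta x')$ and choose $\Phi_0$ so that $\Psi(x')=0$. Integrating in $x'$ bounds the left side of (3.7) by
$$\begin{aligned}\frac K\delta\iint\Big(&\big[|\Delta_{\delta y}c|^3\big]+[\Delta_{\delta y}c\,\Delta_{\delta y}e]+[\Delta_{\delta y}c\,\Delta_{\delta z}e]\\&+\Big[\Delta_{\delta y}\Phi-\frac{\Delta_{\delta y}(c^2)}{2e^2}\Big]\Big)\frac{dy\,dz}{\langle y\rangle^4\langle z\rangle^4}.\end{aligned}$$
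By (YC) and (1.5), the expression in parentheses is $o(\delta)$ for fixed $y,z$. It is also at most $K\delta(|y|+|z|)$. Dominated convergence gives (3.7). By Hölder's inequality the same quantity bounds $\omega^3$, so $\omega\to0$. Thus the family is admissible when $b=0$.

A general $b$ is introduced, given $W$, by the density
$$\exp\Big(\int(b/e)(\eta^\varepsilon)\,dB-\frac12\int(b/e)^2(\eta^\varepsilon)\,dr\Big).\tag{3.9}$$
These densities are bounded in every $L^p$. By (3.8) and approximation of $b/e$ by continuous functions, they converge in law, jointly with $(\eta^\varepsilon,B,W)$, to the corresponding density for $\eta$. Hence (A2) and (A3) persist, with $b$ added to the drift. Lemma 2.2 proves Theorem 1.3. □

## 4. The critical exponent

We now prove Theorem 1.4. Let $e\equiv1$ and $c\in C^{1/3}$. Then $\omega\le K\delta^{1/3}$ and the fluxes are bounded. By Proposition 3.3(iii), $\Pi_\varepsilon$ differs uniformly from $\delta^{-1}R(\cdot/\delta)$ by at most $K\delta^{1/3}$. We may use the latter function in its place, and then Lemma 3.4 applies with $\tilde R=0$.

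### 4.1. Identification of the limits

**LEMMA 4.1.** *Let $b=0$, and let $g_\varepsilon$ be uniformly bounded Borel functions tending to zero weak-star. For convergent starting points and every $r\le t$,*
$$\varepsilon\sum_{n\varepsilon<r}g_\varepsilon(\eta^\varepsilon_{n\varepsilon})\to0\quad\text{in probability}.$$

PROOF. Put $g=g_\varepsilon(\delta\cdot)$ and $\tilde g=p_l*g$, with $l$ fixed.

For bounded $u$ and fixed $m$, a martingale estimate shows that replacing $u$ by $P^mu$ changes $\varepsilon\sum u(\zeta_n)$ by $o(1)$ in $L^2$. By Lemma 3.2, uniformly in $x$,
$$P^mu(x)=(p_{2ma(\delta x)}*u)(x)+o(1)\|u\|_\infty.$$
For $u=g-\tilde g$, the convolution is at most $Kl/m$. Since $m$ is arbitrary, we may replace $g$ by $\tilde g$, which satisfies $|\tilde g'|\le Kl^{-1/2}$.

By (3.6), $\bar\Lambda-\Lambda\to0$ and $\bar\Lambda'\to1$ uniformly. Define $G$ by
$$G''\circ\bar\Lambda=\tilde g/a(\delta\cdot),\qquad G=G'=0\ \text{ at }\Lambda(\zeta_0).$$
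Weak-star convergence gives $G'=o(\delta^{-1})$ and $G=o(\delta^{-2})$, uniformly within distance $K_\ell/\delta$ of $\Lambda(\zeta_0)$.

An increment of $\Lambda(\zeta_n)$ has conditional mean $R=O(\delta)$ and bounded moments. By Lemma 3.1(iv), its conditional second moment is $2a(\delta\zeta_n)+o(1)$. Taylor's formula gives, for $n<\nu$,
$$(P-1)(G\circ\Lambda)(\zeta_n)=\tilde g(\zeta_n)+O(l^{-1/2})+o(1).$$
The process $\varepsilon G(\Lambda(\zeta_{n\wedge\nu}))$ tends to zero in probability, and its martingale part has variance $o(1)$. Sum in $n$ and let $\varepsilon\to0$, then $l\to\infty$, and finally $\ell\to\infty$. □

Suppose that $\Pi_\varepsilon\to\pi$ weak-star. Let $\pi_\varepsilon$ be a mollification of $\pi$ at scale $\delta^{1/2}$. Apply Lemma 4.1 to $\Pi_\varepsilon-\pi_\varepsilon$. With Lemma 3.1(i), it gives
$$A^\varepsilon_r-\int_s^r\pi_\varepsilon(\eta_u^\varepsilon)\,du\to0\quad\text{in probability}.$$
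By (3.8), every limit point has $dA=\pi(\eta)\,dr$. After the change of measure (3.9), the family is admissible for the drift $b+\pi$. Hence $y^\varepsilon\to y^\pi$.

For the converse, weak-star compactness reduces the problem to showing that the solutions $y^\pi$ determine $\pi$. Replace $f$ by $\lambda f$ and let $\lambda\downarrow0$. By (2.2), $\lambda^{-1}\mathbb Ey_s^\pi$ converges to the image of $f$ at time $t-s$ under the semigroup generated by $a\partial_x^2+(b+\pi)\partial_x$. This semigroup determines $\pi$ almost everywhere, which proves Theorem 1.4(i).

### 4.2. A nonzero flux

For a periodic function $\Gamma$, let $v(c_0)$ be the mean of $x\mapsto T_{c_0}(\Gamma(x+\cdot))$.

**LEMMA 4.2.** *For $\Gamma(x)=\sin\tau x+\sin2\tau x$, we have $v(1)=-\tau^3/8+O(\tau^5)$ as $\tau\downarrow0$.*

PROOF. Take $\varepsilon=1$ and $c=1+\lambda\Gamma$, and use the variable $z=\tau x$. With $C=c\,\partial_z$ and $L=a\,\partial_z^2$,
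$$P=\mathbb E\exp\big(\tau^2(L-\tfrac12C^2)+\tau\xi C\big).$$
We calculate with Taylor polynomials in $\lambda$, modulo $\lambda^4$. Consider those whose coefficient of $\lambda^n$ is a multiple of $z$ plus a trigonometric polynomial of degree at most $2n$. They form a finite-dimensional space which is invariant under $C$ and $L$.

By Duhamel's formula, $P$ acts on this space as the mean of the corresponding matrix exponential. It is therefore analytic in $\tau^2$. Using $\mathbb E\xi^2=1$ and $\mathbb E\xi^4=3$, we find
$$\tau^{-2}(P-1)=L+\tau^2\Big(\tfrac12L^2-\tfrac1{12}(C^2L-2CLC+LC^2)\Big)+O(\tau^4).\tag{4.1}$$

Consider the equation
$$\tau^{-2}(P-1)(z+w)=\vartheta,$$
where $w$ is periodic with mean zero and $\vartheta$ is constant in $z$. At $\lambda=0$, the operator is invertible on each nonconstant Fourier mode, even for $\tau=0$. So the equation has a unique solution, order by order in $\lambda$, and this solution is analytic in $\tau^2$.

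The Taylor polynomial of $\mathrm{id}+\chi$ belongs to our space and has slope $1+O(\lambda)$ in $x$. By Proposition 3.3(iii), $P-1$ maps it to $\lambda^3T_1(\Gamma(x+\cdot))$. Normalize the slope, and remove the nonconstant modes of the image by a periodic correction of order $\lambda^3$. This shows that $\vartheta=\lambda^3v(1)/\tau$.

On the other hand, $Lz=0$. Hence $w=\tau^2w_1+O(\tau^4)$ and $\vartheta=\tau^2\vartheta_1+O(\tau^4)$. By (4.1), with primes denoting $\partial_z$,
$$aw_1''-\tfrac1{12}\big(a(cc')''-2c(ac'')'\big)=\vartheta_1.$$
Divide by $a$ and integrate over a period. Since $a'=cc'$ and $c^2=2a-1$,
$$-2\int\frac ca(ac'')'=2\int c'c''\Big(\frac1a-1\Big)=\int\frac{c\,(c')^3}{a^2}.$$
Therefore
$$\vartheta_1\int\frac1a=-\frac1{12}\int\frac{c\,(c')^3}{a^2}.$$
The mean of $(\cos z+2\cos2z)^3$ is $3/2$, so $\vartheta_1=-\lambda^3/8$. □

Fix $\Gamma$ with $v(1)\ne0$, and put $A_*=(2/|v(1)|)^{1/3}$. Choose a countable set of Lipschitz functions which is $L^1_{\rm loc}$-dense in $\{A:|A|\le A_*\}$. Let $(A_n)$ list each of them infinitely often, and define
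$$c(x)=1+\sum_{n\ge1}\delta_n^{1/3}A_n(x)\,\Gamma(x/\delta_n).$$
Denote by $c_{<n}$ the sum of the terms preceding the $n$th. Choose the $\delta_n$ successively so small that $c\ge1/2$, $|v(c(x))|\ge|v(1)|/2$, and
$$\delta_{n+1}/\delta_n\to0,\qquad\delta_n\operatorname{Lip}(A_n)\to0,\qquad\delta_n^{2/3}\operatorname{Lip}(c_{<n})\to0.$$
Over a distance $u$, the $n$th term changes by at most $K\delta_n^{1/3}\min(1,u/\delta_n)$. Summing shows that $c\in C^{1/3}$.

With $c_0=c(x)-\delta_n^{1/3}A_n(x)\Gamma(x/\delta_n)$, we have
$$\delta_n^{-1/3}\big(c(x+\delta_ny)-c_0\big)=A_n(x)\Gamma(x/\delta_n+y)+o(1),$$
uniformly in $x$ and locally uniformly in $y$. The left side is bounded by $K\langle y\rangle^{1/3}$, so the error also tends to zero in $L^3(\langle y\rangle^{-4}dy)$. Proposition 3.3(iii) gives
$$\Pi_{\delta_n^2}(x)=A_n(x)^3\,T_{c(x)}\big(\Gamma(x/\delta_n+\cdot)\big)+o(1).$$
Along the indices with $A_n=A$, the fluxes converge weak-star to $A^3v(c)$.

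The set of weak-star limit points is closed. If $|\pi|\le1$, then $|\pi/v(c)|^{1/3}\le A_*$, so $\pi$ is a limit point. This proves Theorem 1.4(ii). □

## 5. Log-Laplace transform of $X_t$

It remains to prove Theorem 1.5. Let $X^n$ and $y^n$ correspond to mollified coefficients. For smooth $f$, they satisfy (1.7) by Theorem 1.4 of [15].

Lemma 2.2, applied to a constant family, identifies $y^n$ with the solution of (1.4) for the mollified flow. Applied to the family of mollifications, it gives
$$\sup_x\mathbb E|y_0^n(x)-y_0(x)|^2\to0.$$

The total mass of $X^n$ is a Feller diffusion whose law does not depend on $n$, and the coefficients are uniformly bounded. Hence the processes $\langle X^n,\phi\rangle$ are tight. Testing with smooth cutoffs which vanish on large intervals shows that no mass escapes to infinity. So $(X^n,W)$ is tight.

The mean measure of $X^n$ evolves by the one-particle semigroup. Thus (2.4) gives
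$$\mathbb E\int_0^t\langle X_r^n,|g|\rangle\,dr\le K\mu(\mathbb R)\int|g|\,dx.$$
Every limit point $(X,W)$ inherits this bound. We may therefore approximate the coefficients by continuous ones in the martingale identities, and conclude that $(X,W)$ solves the MP.

Multiply (1.7) for $X^n$ by a bounded continuous function of $W$, take expectations, and pass to the limit. This proves (1.7) for smooth $f$. By (2.3), the map $f\mapsto y_0$ is Lipschitz in the supremum norm on bounded sets, so (1.7) extends to continuous $f$. The last assertion of the theorem follows from (1.6). □
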